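\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GD}{\mathbb{D}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\GN}{\mathbb{N}}
\newcommand{\GZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{An axiomatic characterization\\[2mm] of Skorokhod's topologies and of the $S$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skorokhod's topologies $J_1$, $J_2$, $M_1$, $M_2$ share three continuity rules: for time changes, for sums of functions without common jumps, and for scalar multiples and positive parts. We prove that no other non-trivial topology on the space of c\`adl\`ag functions obeys these rules. No separation axiom, no countability and no relation to the uniform topology is assumed. If the rules are required only on sets consisting of time changes of a single function, then exactly one more Hausdorff topology can be induced on these sets, namely Jakubowski's $S$ topology. It follows that no metrizable topology obeying the rules makes bounded martingales uniformly tight. Versions for the half-line and for vector-valued functions are also given.
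\end{abstract}

\section{Introduction}

In 1956 Skorokhod \cite{Sko56} introduced four topologies $J_1$, $J_2$, $M_1$, $M_2$ on the space $\GD$ of c\`adl\`ag functions. Each is given by an explicit construction, and they differ in the way a jump of the limit may be approached.

Much of their usefulness comes from a few rules which turn known limit theorems into new ones (\cite{Bill68}, \cite{Whi80}, \cite{Whi02}). One may compose a convergent sequence with convergent time changes, add two sequences whose limits do not jump together, and apply a continuous monotone function.

The four topologies are not sufficient for all purposes. Meyer and Zheng \cite{MeZh84}, Stricker \cite{Str85} and Kurtz \cite{Kur91} studied conditions which hold for bounded martingales and give tightness in none of them. Jakubowski \cite{Jak97} then constructed the $S$ topology, in which Stricker's conditions are equivalent to uniform tightness. This topology is not metrizable. In \cite{Jak18} he showed that $S$ is finer than every linear topology which is coarser than the uniform one and makes bounded sets of single jumps relatively compact.

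Is the list now complete, or has a useful topology been overlooked? In particular, could a metrizable topology with the usual rules do the job of $S$?

Pomarede \cite{Pom76} and Freeman and Swart \cite{FrSw} obtained Skorokhod's topologies from a common construction. Kern \cite{Kern} compared them against a list of desirable properties. Where all four fail, Whitt \cite[Chapter 15]{Whi02} and Freitas et al.\ \cite{FFMT} enlarge the space $\GD$. These works construct and compare topologies. We know of no earlier result which excludes further ones.

We show that the list is complete. \emph{The three rules hold in exactly four non-trivial topologies, those of Skorokhod} (Theorem \ref{four}). \emph{If the rules are imposed only on sets satisfying Stricker's conditions, then a Hausdorff topology agrees on these sets with one of the four or with $S$} (Theorem \ref{five}). The second question therefore has a negative answer: the non-metrizability of $S$ cannot be avoided.

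Section \ref{secdef} contains the definitions and the exact form of the rules.

In Section \ref{secorbit} we prove that a set is relatively $S$-compact precisely when it consists of time changes of one continuous function. The same construction shows that the rules force a topology to be coarser than the locally uniform one.

Section \ref{sechier} contains the classification. With a topology we associate the finite patterns of values which it allows to collapse into a single jump. There are only five possible families of patterns, and the family determines the topology to the extent stated above.

Section \ref{secext} deals with the half-line and with values in $\GR^d$.

\section{Definitions of the five topologies}\label{secdef}

We take the whole line as the time domain, so that no end point needs special treatment. The following notation is used throughout.

\begin{enumerate}
\item $\GD$ is the space of right-continuous functions $x:\GR\to\GR$ with left limits, and $\|x\|_T=\sup_{|t|\le T}|x(t)|$.
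\item $N^T_\eta(x)$ is the largest $k$ for which there are $-T\le t_1<t_2\le t_3<\dots\le t_{2k-1}<t_{2k}\le T$ with $|x(t_{2i})-x(t_{2i-1})|>\eta$ for all $i$.
\item The \emph{$\eps$-partition} of $[a,b)\subset[-T,T]$ for $x$ has the division points $s_1=a$ and $s_{i+1}=b\wedge\inf\{t>s_i\,;\,|x(t)-x(s_i)|>\eps\}$. It consists of at most $N^T_{\eps/2}(x)+1$ intervals $[s_i,s_{i+1})$, and $|x-x(s_i)|\le\eps$ on $[s_i,s_{i+1})$.
\item $\Lambda_r$ is the set of non-decreasing right-continuous $\lambda:\GR\to\GR$ with $\sup_t|\lambda(t)-t|\le r$. The set $\Lambda=\bigcup_r\Lambda_r$ of \emph{time changes} carries the uniform metric. Note that $x\circ\lambda\in\GD$ for $x\in\GD$, $\lambda\in\Lambda$.
\item $[p,q]$ is the segment joining $p$ and $q$, whatever their order.
\end{enumerate}

\begin{definition}
A set $K\subset\GD$ is \emph{tame} if for all $T,\eta>0$
\[ \sup_{x\in K}\|x\|_T<+\infty,\qquad \sup_{x\in K}N^T_\eta(x)<+\infty. \]
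\end{definition}

These are Stricker's conditions. One may equivalently count up-crossings instead of oscillations \cite[Theorem 2.3]{Jak18}.

Finite sets are tame, and so are bounded sets of functions of uniformly bounded variation. Subsets and finite unions of tame sets are tame. If $K$ and $L$ are tame, then so are $cK$, $K+L$, $K\vee L$, $K\wedge L$ and $K\circ\Lambda_r$, the operations being performed on elements. We use these elementary facts without further mention.

\begin{definition}[The $S$ topology]
A sequence $x_n$ is \emph{$S$-convergent} to $x$ if $\{x_n\}$ is tame and $x_n\to x$ in Lebesgue measure on bounded intervals. A set is $S$-closed if it contains the limits of its $S$-convergent sequences.
\end{definition}

\begin{remark}
If every subsequence has a further subsequence $S$-convergent to $x$, then so is the whole sequence. Hence the topology has exactly these convergent sequences \cite[Theorem 6.3]{Jak18}.

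Extend a function on $[0,T]$ by $0$ to the left and by $x(T)$ to the right, as in \cite[Definition 4.5]{Jak18}. By \cite[Theorem 2.3]{Jak18} and \cite[Corollary 2.9]{Jak97} our definition then gives the original $S$ topology on $\GD([0,T])$.
\end{remark}

We need a description of Skorokhod's topologies which applies to nets.

\begin{definition}
A point $(u,v)\in[-\infty,+\infty]^2$ is a \emph{cluster pair} at $t$ of a net $(x_\alpha)$ in $\GD$ if for every $h>0$ and every neighborhood $O$ of $(u,v)$ there are arbitrarily late indices $\alpha$ such that
\[ \big(x_\alpha(r),x_\alpha(r')\big)\in O\quad\text{for some } t-h<r\le r'<t+h. \]
\end{definition}

Put $\langle p,q\rangle=\{p,q\}$ in the case of $J_1,J_2$ and $\langle p,q\rangle=[p,q]$ in the case of $M_1,M_2$. Let
\[
R_\tau(p,q)=\begin{cases}
\{(u,v)\,;\,u\in\langle p,q\rangle,\ v\in\langle u,q\rangle\}&\text{for }\tau=J_1,M_1,\\
\{(u,v)\,;\,u\in\langle p,q\rangle,\ v\in\langle p,q\rangle\}&\text{for }\tau=J_2,M_2.
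\end{cases}
\]

\begin{theorem}\label{cluster}
Let $\tau\in\{J_1,J_2,M_1,M_2\}$. A net converges to $x$ in the metrizable topology $\tau$ if, and only if, for every $t$ all its cluster pairs at $t$ belong to $R_\tau(x(t-),x(t))$.
\end{theorem}

This is a reformulation of classical criteria, and we derive it in Section \ref{appendix}. For $J_1$ compare \cite[Proposition 3.6.5]{EK86}. The use of ordered pairs for $J_1$ and $M_1$ is found in \cite{FrSw}.

\begin{definition}[The rules]\label{rules}
A topology $\sigma$ on $\GD$ is \emph{admissible} if the following statements hold, products being given the product topology.
\begin{description}
\item[(A)] The map $(x,y)\mapsto x+y$ on $\GD\times\GD$ is continuous at every pair of functions without a common jump.
\item[(P)] The maps $x\mapsto cx$, $c\in\GR$, and $x\mapsto x^+=x\vee0$ are continuous.
\item[(C)] The map $(x,\lambda)\mapsto x\circ\lambda$ on $\GD\times\Lambda$ is continuous at every $(x,\theta)$ such that $\theta$ is a homeomorphism.
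\end{description}
We call $\sigma$ \emph{tamely admissible} if the same is true for the restrictions of these maps to $K\times K$, $K$ and $K\times\Lambda$, for every tame $K$.
\end{definition}

\begin{lemma}\label{easy}
The topologies $J_1,J_2,M_1,M_2$ are admissible.
\end{lemma}

\begin{proof}
By metrizability it suffices to consider sequences, and we apply Theorem \ref{cluster}. In (A), at any given $t$ one of the limits, say $y$, is continuous. Then $(y(t),y(t))$ is the only cluster pair of $y_n$ at $t$, and $R_\tau$ commutes with translations. Rule (P) holds because a continuous monotone $f$ maps $R_\tau(p,q)$ into $R_\tau(f(p),f(q))$. Finally, if $\lambda_n\to\theta$, then each cluster pair of $x_n\circ\lambda_n$ at $t$ is a cluster pair of $x_n$ at $\theta(t)$.
\end{proof}

\section{Tame sets as time changes of a single function}\label{secorbit}

\begin{theorem}\label{orbit}
A set $K\subset\GD$ is tame if, and only if, $K\subset g\circ\Lambda_1$ for some continuous $g:\GR\to\GR$.
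\end{theorem}

For a single function such a factorization goes back to Sierpi\'nski \cite{Sie33}. Time changes were brought into the study of Stricker's conditions by Kurtz \cite{Kur91}. The point here is that one $g$ serves the whole set. We prove a local statement first.

\begin{lemma}\label{cantor}
Let $K$ be tame, $a<b$, and let $I$ be an open interval. Put $M=\sup_{x\in K}\sup_{[a,b)}|x|$. There are a compact nowhere dense set $C\subset I$ and a continuous $f:C\to[-M,M]$ such that on $[a,b)$ every $x\in K$ equals $f\circ\lambda$, for some non-decreasing right-continuous $\lambda:[a,b)\to C$.
\end{lemma}

\begin{proof}
Given $x\in K$, put $\pi_0=\{[a,b)\}$ and $v_0=0$. Obtain $\pi_m$ by replacing each interval of $\pi_{m-1}$ with its $2^{-m-1}$-partition. An interval is thereby cut into at most $n_m$ pieces, where $n_m$ does not depend on $x$. By rounding we get a function $v_m$, constant on the intervals of $\pi_m$ and with values in $2^{-m}\GZ$, such that $|x-v_m|\le2^{-m}$ on $[a,b)$.

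The values of $v_m-v_{m-1}$ lie in a finite set $E_m$ which does not depend on $x$. For $m\ge2$ we may take $E_m\subset[-3\cdot2^{-m},3\cdot2^{-m}]$. Let $e_m(1),\dots,e_m(L_m)$ consist of $n_m$ consecutive copies of a list of $E_m$. Equip $\Omega=\prod_{m\ge1}\{1,\dots,L_m\}$ with the product topology and the lexicographic order. The function $f(\omega)=\sum_m e_m(\omega_m)$ is continuous on $\Omega$.

Suppose $t$ lies in the $i$-th piece of an interval of $\pi_{m-1}$. Let $\omega_m(t)$ be the index, belonging to the $i$-th copy, for which $e_m(\omega_m(t))=v_m(t)-v_{m-1}(t)$. Then $f(\omega(t))=\lim_m v_m(t)=x(t)$, and each $\omega_m(\cdot)$ is right-continuous.

Let $t<t'$. If no $\pi_m$ separates these points, then $\omega(t)=\omega(t')$. If $\pi_m$ is the first partition which does, then $\omega_l(t)=\omega_l(t')$ for $l<m$ and $\omega_m(t)<\omega_m(t')$. So $\omega(\cdot)$ is non-decreasing.

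Cantor's construction gives an increasing homeomorphism of $\Omega$ onto a compact nowhere dense subset $C$ of $I$. We carry $f$ and $\omega(\cdot)$ over to $C$ and truncate $f$ at $\pm M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
The set $g\circ\Lambda_1$ is tame. Conversely, for each $k\in\GZ$ apply Lemma \ref{cantor} to $[k,k+1)$ and $I=(k,k+1)$. The union of the resulting sets $C$ is closed, so the functions $f$ have a common continuous extension $g$ to $\GR$. For each $x\in K$ the maps $\lambda$ combine into an element of $\Lambda_1$.
\end{proof}

\begin{corollary}\label{sfacts}\mbox{}
\begin{description}
\item[(i)] A sequence $x_n$ is $S$-convergent to $x$ if, and only if, each subsequence has a further subsequence along which
\begin{equation}\label{rep}
x_n=g\circ\lambda_n,\qquad x=g\circ\lambda,
\end{equation}
where $g$ is continuous, $\lambda_n,\lambda\in\Lambda_1$, and $\lambda_n\to\lambda$ at the continuity points of $\lambda$.
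\item[(ii)] $S$ is Hausdorff. For continuous $g$ the set $g\circ\Lambda_1$ is compact and metrizable in $S$.
\item[(iii)] In $S$ the rules {\rm(A)}, {\rm(P)}, {\rm(C)} hold for sequences, {\rm(A)} even at pairs with common jumps. In particular $S$ is tamely admissible.
\end{description}
\end{corollary}

\begin{proof}
Under (\ref{rep}) we have $x_n(t)\to x(t)$ off a countable set. So (i) follows from Theorem \ref{orbit} and Helly's selection theorem.

The topology $S$ is finer than the metrizable topology of local convergence in measure. By Helly's theorem $g\circ\Lambda_1$ is compact in the latter. Its intersection with an $S$-closed set is closed in measure, so the two topologies agree on it. This is (ii).

The sequential forms of (A) and (P) are clear from the definition. For (C), let $\mu_n\to\theta$ in $\Lambda$. We may assume (\ref{rep}). By monotonicity $\lambda_n(\mu_n(t))\to\lambda(\theta(t))$ whenever $\lambda$ is continuous at $\theta(t)$. Hence the tame sequence $x_n\circ\mu_n$ converges to $x\circ\theta$ off a countable set. Tame admissibility follows, since tame sets are metrizable in $S$.
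\end{proof}

The next theorem expresses locally uniform convergence through the operations of Definition \ref{rules}.

\begin{theorem}\label{null}
Let $z_n\in\GD$ and $\|z_n\|_n\le2^{-n}$, $n\in\GN$. There are a continuous function $g$ and $\lambda_n,\mu_n\in\Lambda_{1/n}$ such that
\[ z_n=g\circ\lambda_n-g\circ\mu_n,\qquad n\in\GN. \]
\end{theorem}

\begin{proof}
We construct continuous functions $g_n$ and increasing closed nowhere dense sets $F_n$, starting from $g_0=0$ and $F_0=\emptyset$.

In step $n$ we treat each interval $J=[k/n,(k+1)/n)$, $k\in\GZ$, as follows. Choose an open interval $I\subset J\setminus F_{n-1}$ on which the oscillation of $g_{n-1}$ is at most $2^{-n}$. Lemma \ref{cantor}, applied to $\{z_n\}$, $J$ and $I$, gives $C$, $f$ and $\lambda$. Pick $c\in I\setminus C$. By Tietze's theorem there is a continuous function with compact support in $I$ which vanishes at $c$, equals $g_{n-1}(c)-g_{n-1}+f$ on $C$, and is bounded by $2^{-n}+\sup_J|z_n|$. Add it to $g_{n-1}$, add $C\cup\{c\}$ to $F_{n-1}$, and put $\lambda_n=\lambda$, $\mu_n=c$ on $J$.

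Having done this for all $J$, we obtain $g_n$, $F_n$ and $\lambda_n,\mu_n\in\Lambda_{1/n}$. These time changes take values in $F_n$, and
\[ z_n=g_n\circ\lambda_n-g_n\circ\mu_n,\qquad g_n=g_{n-1}\text{ on }F_{n-1},\qquad\|g_n-g_{n-1}\|_n\le2^{1-n}. \]
So $g_n$ converges locally uniformly to a continuous $g$, and $g=g_n$ on $F_n$.
\end{proof}

\section{The complete hierarchy of topologies}\label{sechier}

\begin{theorem}[Characterization of Skorokhod's topologies]\label{four}
The admissible topologies on $\GD$ are $J_1$, $J_2$, $M_1$, $M_2$ and the trivial topology $\{\emptyset,\GD\}$.
\end{theorem}

\begin{theorem}[The fifth topology]\label{five}
A Hausdorff topology $\sigma$ on $\GD$ is tamely admissible if, and only if, there is $\tau\in\{J_1,J_2,M_1,M_2,S\}$ such that $\sigma$ and $\tau$ agree on every tame set. This $\tau$ is unique. If $\tau=S$, then $\sigma$ is coarser than $S$.
\end{theorem}

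We prove both theorems at once. \emph{Until the end of their proofs, either $\sigma$ is admissible and $\cK$ is the family of all subsets of $\GD$, or $\sigma$ is tamely admissible and $\cK$ is the family of tame sets.} Open sets and convergence in $\GD$ refer to $\sigma$, unless another topology is named. The rules will be applied only within members of $\cK$.

\subsection{Stability of neighborhoods}

\begin{lemma}\label{unif}
$\sigma$ is coarser than the topology of locally uniform convergence.
\end{lemma}

\begin{proof}
Otherwise there are an open $U$, a point $x\in U$ and functions $z_n$ with $\|z_n\|_n\le2^{-n}$ and $x+z_n\notin U$. Represent $z_n$ as in Theorem \ref{null}. By (C) and (P), $g\circ\lambda_n\to g$ and $-g\circ\mu_n\to-g$. These sequences are tame and $g$ has no jumps. So (A) gives first $z_n\to0$ and then $x+z_n\to x$, a contradiction.
\end{proof}

\begin{lemma}\label{stable}
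Let $K\in\cK$ and let $U$ be a neighborhood of $x$. There are an open $V\ni x$ and $\delta\in(0,1)$ such that
\begin{equation}\label{star}
y\in V\cap K,\ \ \lambda\in\Lambda_\delta,\ \ z\in K,\ \ \|z-y\circ\lambda\|_{1/\delta}\le\delta\quad\Longrightarrow\quad z\in U.
\end{equation}
\end{lemma}

\begin{proof}
The set $L=\{0,x\}\cup(K\circ\Lambda_1)\cup(K-K\circ\Lambda_1)$ belongs to $\cK$. By (A) there are open sets $V_1\ni x$ and $V_0\ni0$ with $(V_1\cap L)+(V_0\cap L)\subset U$. By (C) there are an open $V\ni x$ and $\delta\in(0,1)$ with $(V\cap L)\circ\Lambda_\delta\subset V_1$. By Lemma \ref{unif} we may decrease $\delta$ so that $\{z'\,;\,\|z'\|_{1/\delta}\le\delta\}\subset V_0$. Now write $z=y\circ\lambda+(z-y\circ\lambda)$.
\end{proof}

The following lemma is an analog of \cite[Theorem 4.2]{Bill68}. For linear topologies the argument occurs in the proof of \cite[Theorem 4.1]{Jak18}.

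\begin{lemma}\label{approx}
Let $\{x_n\}\in\cK$ and $x\in\GD$. Suppose that for each $m\in\GN$ there is a sequence $y^m_n\to y^m$ with $\{y^m_n\}_n\in\cK$ such that
\[ \|y^m-x\|_m\le1/m,\qquad\|y^m_n-x_n\|_m\le1/m\ \text{ for } n\ge n_m. \]
Then $x_n\to x$.
\end{lemma}

\begin{proof}
The set $K=\{x_n\}\cup\{y^m_n\,;\,m\in\GN,\,n\ge n_m\}$ belongs to $\cK$. Indeed, for $m\ge\max(T,4/\eta)$ and $n\ge n_m$ we have $\|y^m_n\|_T\le\|x_n\|_T+1$ and $N^T_\eta(y^m_n)\le N^T_{\eta/2}(x_n)$, and only finitely many $m$ remain.

Given a neighborhood $U$ of $x$, take $V,\delta$ from Lemma \ref{stable}. By Lemma \ref{unif}, $y^m\in V$ for some $m\ge1/\delta$. For large $n$ we have $y^m_n\in V$, and (\ref{star}) with $\lambda(t)=t$ gives $x_n\in U$.
\end{proof}

\subsection{Collapsing words}

A \emph{word from $p$ to $q$} is a finite sequence $w=(w_0,\dots,w_k)$, $k\ge1$, of real numbers, called letters, with $w_0=p$ and $w_k=q$. For $\bt=(t_1,\dots,t_k)$ with $t_1\le\dots\le t_k$ put
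\[ w[\bt]=w_0+\sum_{i=1}^k(w_i-w_{i-1})\one_{[t_i,+\infty)}. \]
For a fixed $w$ these functions form a tame set. We write $s_{p,q}$ for the single step $w[0,\dots,0]$.

\begin{definition}
A word $w$ from $p$ to $q$ \emph{collapses} if $w[\bt]\to s_{p,q}$ as $\bt\to(0,\dots,0)$. The set of collapsing words is denoted by $W$.
\end{definition}

By (C), translations of time are continuous on members of $\cK$. So the choice of the instant $0$ is immaterial, here and below.

For $\tau\in\{J_1,J_2,M_1,M_2\}$ let $W_\tau$ be the set of words such that $(w_i,w_j)\in R_\tau(w_0,w_k)$ whenever $i\le j$. Let $W_S$ be the set of all words. For words from $p$ to $q$ this means the following.
\begin{center}
\begin{tabular}{ll}
$W_{J_1}$:& words of the form $(p,\dots,p,q,\dots,q)$,\\
$W_{J_2}$:& words with letters in $\{p,q\}$,\\
$W_{M_1}$:& monotone words,\\
$W_{M_2}$:& words with letters in $[p,q]$.
\end{tabular}
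\end{center}
By Section \ref{secdef}, $W_\tau$ is the set of words collapsing in $\tau$, in all five cases.

Time changes allow us to read a word off a function. Suppose that $y=s_{p,q}$ outside $(-h,h)$ and $-h\le r_1\le\dots\le r_{k-1}\le h$. Then for every ordered $\bt\in(-h,h)^k$
\begin{equation}\label{read}
\big(p,y(r_1),\dots,y(r_{k-1}),q\big)[\bt]=y\circ\lambda\quad\text{for some }\lambda\in\Lambda_{2h}.
\end{equation}
Indeed, put $r_0=t_0=-h$ and $r_k=t_{k+1}=h$. Let $\lambda=r_i$ on $[t_i,t_{i+1})$ for $0\le i\le k$, and $\lambda(t)=t$ elsewhere.

\begin{lemma}\label{test}\mbox{}
\begin{description}
\item[(i)] Let $w$ be a word from $p$ to $q$ and $K\in\cK$. Suppose that for every open $V\ni s_{p,q}$ and $h>0$ there are $y\in V\cap K$, equal to $s_{p,q}$ outside $(-h,h)$, and $-h\le r_1\le\dots\le r_{k-1}\le h$ with $|y(r_i)-w_i|\le h$ for $0<i<k$. Then $w\in W$.
\item[(ii)] Let $w^n\in W$ be words from $p$ to $q$, of arbitrary lengths. Let $\bt^n$ be strictly increasing, with $\max_i|t^n_i|\to0$. If $\{w^n[\bt^n]\}\in\cK$, then $w^n[\bt^n]\to s_{p,q}$.
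\end{description}
\end{lemma}

\begin{proof}
Let $U$ be a neighborhood of $s_{p,q}$.

(i) Add all the functions $w[\bt]$ to $K$, take $V,\delta$ from Lemma \ref{stable}, and choose $y$ for $h=\delta/2$. By (\ref{read}) and (\ref{star}), $w[\bt]\in U$ for all $\bt\in(-h,h)^k$.

(ii) Take $V,\delta$ for $K=\{w^n[\bt^n]\}\circ\Lambda_1$, and $h=\delta/2$. Let $n$ be so large that the entries of $\bt^n$ lie in $(-h,h)$. Since $w^n$ collapses, $w^n[\bt]\in V$ for some strictly increasing $\bt$ with entries in $(-h,h)$. By (\ref{read}), each of the functions $w^n[\bt]$ and $w^n[\bt^n]$ arises from the other by a time change in $\Lambda_\delta$. Hence the first lies in $V\cap K$, and by (\ref{star}) the second lies in $U$.
\end{proof}

\begin{lemma}\label{closure}
The set $W$ contains $W_{J_1}$ and is closed under the following operations.
\begin{description}
\item[(a)] Deletion of a letter other than the first and the last.
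\item[(b)] Application of an affine map, or of $u\mapsto u^+$, to all letters.
\item[(c)] Substitution of a word $w'\in W$ from $w_{i-1}$ to $w_i$ for the pair $(w_{i-1},w_i)$.
\item[(d)] Passage to the limit of a sequence of words of equal length.
\end{description}
\end{lemma}

\begin{proof}
For $w\in W_{J_1}$ the function $w[\bt]$ is a translate of $s_{p,q}$, so (C) applies. For (a) take $t_i=t_{i+1}$. Part (b) follows from (P) and (A), and (d) from Lemma \ref{approx}.

For (c), let $w''$ be the new word. Given $V$ and $h$ as in Lemma \ref{test}(i), choose a strictly increasing $\bt\in(-h,h)^k$ with $w[\bt]\in V$. The function $z=w[\bt]-w'[t_i,\dots,t_i]$ does not jump at $t_i$. Therefore, by (A),
\[ z+w'[\bt']\to w[\bt]\quad\text{as }\bt'\to(t_i,\dots,t_i). \]
For a strictly increasing $\bt'$ close enough to this limit, $y=z+w'[\bt']$ lies in $V$ and equals $w''[\bt'']$, where $\bt''$ is strictly increasing with entries in $(-h,h)$. So Lemma \ref{test}(i) applies, with $K$ the set of all functions $w''[\cdot]$.
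\end{proof}

\begin{lemma}\label{words}
$W=W_\tau$ for some $\tau\in\{J_1,J_2,M_1,M_2,S\}$.
\end{lemma}

\begin{proof}
We use the operations of Lemma \ref{closure}. Observe that (b) allows us to truncate all letters from below or from above at any level.

Suppose $W\not\subset W_{M_2}$. By deletion and, if necessary, a change of sign, $W$ contains a word $(p,u,q)$ with $u>p\vee q$. Truncation from below at $p\vee q$ and affine maps show that $(a,b,a)\in W$ for all $a,b$. Now let $w$ be any word, from $p$ to $q$, say. Substitute the words $(p,w_i,p)$, $0<i<k$, into $(p,\dots,p,q)$ and delete the superfluous letters $p$. The result is $w$, so $W=W_S$.

From now on let $W\subset W_{M_2}$. We establish two implications.

\emph{If $W\not\subset W_{M_1}$, then $W\supset W_{J_2}$.} Indeed, $W$ then contains a word $(0,u,v,1)$ with $0\le v<u\le1$. Truncation at $v$ and $u$ gives $(v,u,v,u)$, so $(p,q,p,q)\in W$ for all $p,q$. Substitution produces arbitrarily long alternating words, and deletion produces all of $W_{J_2}$.

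\emph{If $W\not\subset W_{J_2}$, then $W\supset W_{M_1}$.} Indeed, $W$ then contains a word $(0,c,1)$ with $0<c<1$. Start from $(0,1)$, substitute an affine image of this word for each pair of neighboring letters, and do this $n$ times. We obtain an increasing word from $0$ to $1$ with steps at most $\max(c,1-c)^n$. Deletion, limits and affine maps give all monotone words.

If both hypotheses hold, let $w\in W_{M_2}$ be a word from $p$ to $q$. In a long alternating word substitute $(p,w_i,q)$ for the $i$-th pair $(p,q)$, $0<i<k$, and delete the superfluous letters. The result is $w$, so $W=W_{M_2}$. If only the first hypothesis holds, then $W=W_{J_2}$. If only the second holds, then $W=W_{M_1}$. If neither holds, then $W=W_{M_1}\cap W_{J_2}=W_{J_1}$.
\end{proof}

\subsection{The words determine the topology}

\begin{lemma}\label{analysis}
Let $W=W_\tau$, $\tau\ne S$. If a net $x_\alpha$ converges to $x$ and $\{x_\alpha\}\in\cK$, then it converges to $x$ in $\tau$.
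\end{lemma}

\begin{proof}
Let $(u,v)$ be a cluster pair at some instant, which we may take to be $0$. Put $p=x(0-)$, $q=x(0)$ and $s=s_{p,q}$. Choose $M$ greater than $|p|$, $|q|$ and those of $|u|,|v|$ which are finite. Let $\bar u,\bar v$ be the truncations of $u,v$ at $\pm M$.

For $0<h\le1$ let $\phi_h$ be the trapezoidal function equal to $1$ on $[-h/2,h/2]$ and to $0$ outside $(-h,h)$. Define
\[ a_h=(1-\phi_h)s-M\phi_h,\qquad b_h=(1-\phi_h)s+M\phi_h,\qquad P_hy=(y\vee a_h)\wedge b_h. \]
Thus $P_hy=s$ outside $(-h,h)$, while on $[-h/2,h/2]$ the function $P_hy$ is the truncation of $y$ at $\pm M$.

The functions $a_h,b_h$ are continuous. Since $y\vee a=(y-a)^++a$ and $y\wedge b=b-(b-y)^+$, the rules (A) and (P) give $P_hx_\alpha\to P_hx$. The functions $a_h,b_h$ also form a tame set, so $K=\{P_hx_\alpha\}_{h,\alpha}\in\cK$. Finally $a_h\le s\le b_h$, whence $|P_hx-s|\le|x-s|\one_{(-h,h)}$. By Lemma \ref{unif}, $P_hx\to s$ as $h\to0$.

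Let $V\ni s$ be open. For all small $h$ we have $P_hx\in V$, and then $P_hx_\alpha\in V$ for all late $\alpha$. For some such $\alpha$ there are $r\le r'$ in $(-h/2,h/2)$ at which $P_hx_\alpha$ is within $h$ of $\bar u$ and $\bar v$, respectively. By Lemma \ref{test}(i), $(p,\bar u,\bar v,q)\in W=W_\tau$.

Thus $(\bar u,\bar v)\in R_\tau(p,q)$. In particular $|\bar u|,|\bar v|<M$, so $(u,v)=(\bar u,\bar v)$. It remains to apply Theorem \ref{cluster}.
\end{proof}

\begin{lemma}\label{synthesis}
Let $W=W_\tau$, $\tau\ne S$. If $x_n$ converges to $x$ in $\tau$ and $\{x_n\}\in\cK$, then $x_n\to x$.
\end{lemma}

\begin{proof}
We verify the assumptions of Lemma \ref{approx} with $y^m=x$. Fix $m$ and put $\eps=1/(2m)$. Let $t_1,\dots,t_J$ be the points of $[-m,m]$ at which $|x(t)-x(t-)|>\eps$. By Theorem \ref{cluster} and compactness, for every $h>0$
\[ \limsup_n\ \sup\big\{|x_n(t)-x(t)|\,;\,|t|\le m,\ |t-t_j|\ge h\text{ for all }j\big\}\le\eps. \]
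Hence there are positive $h_n\to0$ such that, with $I_{j,n}=[t_j-h_n,t_j+h_n)$ and for large $n$,
\begin{equation}\label{outside}
|x_n-x|\le2\eps\quad\text{on }[-m,m]\setminus\bigcup\nolimits_jI_{j,n}.
\end{equation}

Fix $j$ and put $p=x(t_j-)$, $q=x(t_j)$, $f_j=(p,q)[t_j]$. Let $s_1<\dots<s_k$ be the points of the $\eps$-partition of $I_{j,n}$ for $x_n$, both ends included, and put $u_i=x_n(s_i)$ for $0<i<k$. By Theorem \ref{cluster}, for large $n$ every pair $(u_l,u_i)$ with $l\le i$ is coordinatewise within $\eps/3$ of an element of $R_\tau(p,q)$.

Let $u_i'$ be the point of $\langle p,q\rangle$ nearest to $u_i$. If $\tau\ne M_1$, put $w_i=u_i'$. If $\tau=M_1$, let $w_i$ be that one of $u_1',\dots,u_i'$ which is nearest to $q$. Then
\[ w=(p,w_1,\dots,w_{k-1},q)\in W_\tau,\qquad|w_i-u_i|\le\eps. \]
For $J_2$ and $M_2$ this is clear. For $J_1$ the element of $R_\tau(p,q)$ close to $(u_l,u_i)$ must be $(u_l',u_i')$, because $|q-p|>\eps$. For $M_1$ note that a point $u_l'$ with $l\le i$ can be ahead of $u_i'$, on the way from $p$ to $q$, by at most $2\eps/3$.

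Put $f_{j,n}=w[s_1,\dots,s_k]$. Then $f_{j,n}=f_j$ outside $I_{j,n}$ and $|f_{j,n}-x_n|\le2\eps$ on $I_{j,n}$. If $\{x_n\}$ is tame, then $k$ is bounded in $n$. So in either case $\{f_{j,n}\}_n\in\cK$, and Lemma \ref{test}(ii) gives $f_{j,n}\to f_j$.

Let $z_n=\sum_j(x-f_j)\one_{I_{j,n}}$. These functions form a tame set and tend to $0$ uniformly. The functions $x-\sum_jf_j$, $f_1,\dots,f_J$ have pairwise no common jumps. By (A) and Lemma \ref{unif},
\[ y_n=\Big(x-\sum_jf_j\Big)+\sum_jf_{j,n}-z_n\to x. \]
For large $n$ we have $y_n=f_{j,n}$ on $I_{j,n}$ and $y_n=x$ elsewhere. Together with (\ref{outside}) this gives $\|y_n-x_n\|_m\le2\eps=1/m$.
\end{proof}

\begin{lemma}\label{spikes}
If $W=W_S$, then $\sigma$ is coarser than $S$.
\end{lemma}

\begin{proof}
First, for every word $w$ the map $\bt\mapsto w[\bt]$ is continuous at every point $\mathbf a$. Indeed, split the sum defining $w[\bt]$ into groups of indices having the same value of $a_i$. Each group converges, because all words collapse. The limits have no common jumps, so (A) applies.

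It suffices to show that a sequence $x_n$ which is $S$-convergent to $x$ converges to $x$ in $\sigma$. Passing to subsequences, we may assume (\ref{rep}). Given $m$, choose a step function $\tilde g=w[r_1,\dots,r_k]$ with $\|g-\tilde g\|_{m+1}\le1/m$. We can arrange that no $r_i$ is among the countably many values which $\lambda$ takes on a whole interval. Then
\[ a^n_i=\min\{t\,;\,\lambda_n(t)\ge r_i\}\to a_i=\min\{t\,;\,\lambda(t)\ge r_i\}. \]
Hence $y^m_n=\tilde g\circ\lambda_n=w[\mathbf a^n]$ converges to $y^m=\tilde g\circ\lambda=w[\mathbf a]$, and Lemma \ref{approx} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The listed topologies are admissible, by Lemma \ref{easy}. Let $\sigma$ be admissible. By Lemma \ref{words}, $W=W_\tau$ for some $\tau$. If $\tau\ne S$, then $\sigma=\tau$ by Lemmas \ref{analysis} and \ref{synthesis} and the metrizability of $\tau$.

Suppose that all words collapse. Let $U$ be a neighborhood of $x$ and let $z\in\GD$ be arbitrary. Take $V,\delta$ from Lemma \ref{stable} for $K=\GD$. Choose $s_0<\dots<s_k$ with $s_0<-1/\delta$, $s_k>1/\delta$ and $s_{i+1}-s_i<\delta$, such that $|z-z(s_i)|\le\delta$ on $[s_i,s_{i+1})$. Since the words $(0,c,0)$ collapse, (A) gives
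\[ y_h=x+\sum_{i<k}\big(z(s_i)-x(s_i)\big)\one_{[s_i,s_i+h)}\to x\quad\text{as }h\searrow0. \]
For small $h$ we thus have $y_h\in V$ and $y_h(s_i)=z(s_i)$, $i<k$. Let $\lambda=s_i$ on $[s_i,s_{i+1})$ and $\lambda(t)=t$ elsewhere. Then $\lambda\in\Lambda_\delta$ and $\|z-y_h\circ\lambda\|_{1/\delta}\le\delta$, so $z\in U$ by (\ref{star}). Hence $U=\GD$ and $\sigma$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
The operations map tame sets into tame sets, time changes being restricted to any $\Lambda_r$. So tame admissibility depends only on the traces of $\sigma$ on tame sets. Sufficiency therefore follows from Lemma \ref{easy} and Corollary \ref{sfacts}(iii). Uniqueness holds because the five sets $W_\tau$ are different.

Let $\sigma$ be Hausdorff and tamely admissible, with $W=W_\tau$. If $\tau\ne S$, apply Lemmas \ref{analysis} and \ref{synthesis}. If $\tau=S$, then $\sigma$ is coarser than $S$ by Lemma \ref{spikes}. Being Hausdorff, it agrees with $S$ on each $S$-compact set $g\circ\Lambda_1$. By Theorem \ref{orbit} it agrees with $S$ on each tame set.
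\end{proof}

\subsection{Consequences}

\begin{corollary}[Characterization of the $S$ topology]\label{schar}
For a Hausdorff tamely admissible topology $\sigma$ the following are equivalent.
\begin{description}
\item[(i)] $\sigma$ agrees with $S$ on tame sets.
\item[(ii)] Addition is continuous on the whole of $K\times K$, for every tame $K$.
\item[(iii)] $\one_{[0,1/n)}\to0$ in $\sigma$.
\item[(iv)] The laws of c\`adl\`ag martingales bounded by $1$ are uniformly $\sigma$-tight.
\end{description}
The $S$ topology is the finest topology of this kind.
\end{corollary}

\begin{proof}
Corollary \ref{sfacts} gives (i)$\Rightarrow$(ii). Writing $\one_{[0,1/n)}=\one_{[0,+\infty)}-\one_{[1/n,+\infty)}$ we get (ii)$\Rightarrow$(iii). Doob's up-crossing inequality provides, for each $\eps>0$, a tame set which has probability at least $1-\eps$ under all the laws in (iv) (\cite{Str85}, \cite{Jak97}). It is contained in a tame $S$-compact set, so (i)$\Rightarrow$(iv).

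Let $f_n=\frac12\one_{[0,1/n)}$. The martingale starting from $0$ and making independent symmetric jumps $\pm\frac12$ at times $0$ and $1/n$ has the path $f_n$ with probability $1/4$. So under (iv) all $f_n$ lie in one $\sigma$-compact set. Thus each of (iii) and (iv) implies that a subnet of $(f_n)$ has a $\sigma$-limit $y$.

The set $\{f_n\}\cup\{y\}$ is tame. If (i) failed, the subnet would converge to $y$ in one of Skorokhod's topologies, by Theorem \ref{five}. Theorem \ref{cluster} would give $y=0$, although $(\frac12,\frac12)$ is a cluster pair at $0$. So (i) holds. The last statement is a part of Theorem \ref{five}.
\end{proof}

\begin{corollary}\label{metric}
Let $\sigma$ be a metrizable topology on $\GD$ in which {\rm(A)}, {\rm(P)}, {\rm(C)} hold for sequences. Then $\sigma$ is one of $J_1,J_2,M_1,M_2$. In particular addition is not sequentially continuous everywhere, and the laws of martingales bounded by $1$ are not uniformly $\sigma$-tight.
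\end{corollary}

\begin{proof}
A metrizable $\sigma$ obeying the rules for sequences is admissible. Apply Theorem \ref{four} and Corollary \ref{schar}.
\end{proof}

\begin{remark}
Deterministic functions are particular random elements. So Corollary \ref{metric} applies to every metrizable topology in which the three rules are valid for convergence in law. The Meyer--Zheng topology is metrizable and satisfies (i)--(iv), hence it must violate (C). The $S$ topology keeps the rules for sequences and gives up metrizability. Our results do not address the question from \cite{Jak18} whether $(\GD,S)$ is a linear topological space.
\end{remark}

\begin{remark}
In the partial sums of a moving average with coefficients $c_0,\dots,c_k$, one large innovation produces a multiple of the word $(0,c_0,c_0+c_1,\dots,c_0+\dots+c_k)$. The functional limit theorems for heavy-tailed innovations in $M_1$ \cite{AvTa92}, $M_2$ \cite{BaKr14} and $S$ \cite{BJL16} correspond to this word lying in $W_{M_1}$, $W_{M_2}$ and $W_S$.
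\end{remark}

\begin{remark}\label{indep}
None of the three rules can be omitted. The locally uniform topology satisfies (A) and (P). The topology generated by $J_1$ and the sets $\{x\,;\,x(\GR)\subset F\}$, $F\subset\GR$, satisfies (P) and (C).

If only the map $x\mapsto x^+$ is omitted, a continuum of topologies between $M_1$ and $M_2$ appears. Fix $0<c<1$. For a compact interval $I$ put
\[ D_I(x)=\inf_{I'}\ \sup_{r\le r',\ r,r'\in I'}\big(x(r)-x(r')\big),\qquad\Phi_I(x)=\max\{D_I(x),cD_I(-x)\}, \]
where $I'$ runs over open intervals containing $I$. Let $\sigma_c$ be generated by $M_2$ and all the sets $\{x\,;\,\Phi_I(\pm x)<a\}$. A net converges to $x$ in $\sigma_c$ if, and only if, its cluster pairs at each $t$ satisfy
\[ u,v\in[p,q],\qquad\operatorname{dist}(v,[u,q])\le c|q-p|,\qquad\text{where }p=x(t-),\ q=x(t). \]
For necessity let $I$ shrink to $t$. For sufficiency note that the condition gives $\limsup D_I(\pm x_\alpha)\le\Phi_I(\pm x)$, and that $c\,\Phi_I(-x)\le\Phi_I(x)$. The condition is invariant under affine maps, so the proof of Lemma \ref{easy} gives (A), (C) and the continuity of scalar multiples.
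\end{remark}

\begin{question}
Which topologies satisfy the rules when the map $x\mapsto x^+$ is omitted from (P)?
\end{question}

\section{Extensions}\label{secext}

\subsection{The half-line}

On $\GD([0,+\infty))$ we put $x(0-)=x(0)$. Time changes now map $[0,+\infty)$ into itself and need not fix $0$. With these conventions Definition \ref{rules} makes sense, and Theorem \ref{cluster} and Lemma \ref{easy} remain true.

\begin{theorem}
The admissible topologies on $\GD([0,+\infty))$ in which the map $x\mapsto x(0)$ is continuous are exactly $J_1$, $J_2$, $M_1$ and $M_2$.
\end{theorem}

\begin{proof}
The four topologies have these properties. For the converse we repeat the proof of Theorem \ref{four}. In Theorem \ref{null} we use only $k\ge0$. We let words collapse at the instant $1$, in windows $(1-h,1+h)$ with $h<1$. To pass to another instant $t>0$ we use a homeomorphism $\theta\in\Lambda$ with $\theta(t)=1$ instead of a translation. Then the lemmas used in that proof hold as before, except that the proof of Lemma \ref{analysis} covers only the instants $t>0$.

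So let $x_\alpha\to x$ and $t_\alpha\to0$. The time changes $\lambda_\alpha(t)=t\vee t_\alpha$ tend to the identity, whence
\[ x_\alpha(t_\alpha)=(x_\alpha\circ\lambda_\alpha)(0)\to x(0). \]
Applied to subnets, this shows that $(x(0),x(0))$ is the only cluster pair at $0$, as required. The trivial topology is excluded by the continuity of $x\mapsto x(0)$.
\end{proof}

\subsection{Vector-valued functions}

Let $\GD_d$ be the space of c\`adl\`ag functions $\GR\to\GR^d$, and let $e_1,\dots,e_d$ be the standard basis. On $\GD_d$ we consider the strong versions of Skorokhod's topologies, in which $[p,q]$ is the straight segment \cite[Chapter 12]{Whi02}. Theorem \ref{cluster} holds for them, cluster pairs being taken in the one-point compactification of $\GR^d$. Tame sets and $S$-convergence are defined coordinatewise. We replace (P) with
\begin{description}
\item[(P$_d$)] The maps $x\mapsto Lx$, for linear $L:\GR^d\to\GR^d$, and $x\mapsto(x^1)^+e_1$ are continuous.
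\end{description}

\begin{theorem}
With {\rm(P$_d$)} in place of {\rm(P)}, Theorems \ref{four} and \ref{five} hold on $\GD_d$.
\end{theorem}

\begin{proof}
The rules are verified as in Lemma \ref{easy} and Corollary \ref{sfacts}. For the converse, let $\sigma$ and $\cK$ be as in Section \ref{sechier}. Let $\sigma_1$ be the topology induced on $\GD$ by the embedding $\xi\mapsto\xi e_1$. It obeys the scalar rules, so it is described by Theorem \ref{four} or \ref{five}. By (P$_d$), for each $\eta\in\GR^d$ the maps $\xi\mapsto\xi\eta$ and $x\mapsto\eta\cdot x$ are continuous on members of $\cK$.

Write $x_n=x+\sum_i(x^i_n-x^i)e_i$. By (A), if $\{x_n\}\in\cK$ and $x^i_n-x^i\to0$ in $\sigma_1$ for all $i$, then $x_n\to x$. This settles the case of a trivial $\sigma_1$ (take constant sequences) and the case of $S$. It also gives Lemma \ref{unif} on $\GD_d$, and with it Lemmas \ref{stable} and \ref{approx}.

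Now let $\sigma_1$ agree on members of $\cK$ with one of Skorokhod's topologies $\tau$. Suppose $x_\alpha\to x$ within a member of $\cK$. Let $(u,v)$ be a cluster pair at $t$, and put $p=x(t-)$, $q=x(t)$. Then $u,v$ are finite and
\[ (\eta\cdot u,\eta\cdot v)\in R_\tau(\eta\cdot p,\eta\cdot q)\quad\text{for every }\eta\in\GR^d. \]
By separation of convex sets $u,v\in[p,q]$. The choice $\eta=q-p$ then gives $(u,v)\in R_\tau(p,q)$. This is Lemma \ref{analysis} on $\GD_d$.

In the proof of Lemma \ref{synthesis} only the convergence $f_{j,n}\to f_j$ needs a new reason. We have $f_{j,n}=p+\xi_n(q-p)$, where the scalar functions $\xi_n$ converge to $\one_{[t_j,+\infty)}$ in $\tau$, hence in $\sigma_1$. So $f_{j,n}\to f_j$, and the proof is complete.
\end{proof}

\section{Appendix: Skorokhod's topologies in terms of cluster pairs}\label{appendix}

We use the following classical facts. See \cite[Section 2]{Sko56} and \cite[Chapters 11 and 12]{Whi02}, and also \cite{FrSw} for unbounded time domains. The four topologies are metrizable, and convergence of $x_n$ to $x$ means the following, for every bounded interval $[a,b]$ whose ends are continuity points of $x$.
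\begin{description}
\item[$J_2$, $M_2$:] The graphs $\{(t,u)\,;\,t\in[a,b],\ u\in\langle x_n(t-),x_n(t)\rangle\}$ converge in the Hausdorff metric to the graph of $x$.
\item[$J_1$, $M_1$:] $x_n(t)\to x(t)$ at the continuity points of $x$, and
\begin{equation}\label{modulus}
\lim_{\delta\to0}\limsup_n\sup_{\substack{a\le t_1\le t_2\le t_3\le b\\ t_3-t_1\le\delta}}\operatorname{dist}\big(x_n(t_2),\langle x_n(t_1),x_n(t_3)\rangle\big)=0.
\end{equation}
On the half-line one also requires that $x_n(t_n)\to x(0)$ whenever $t_n\to0$.
\end{description}

\begin{proof}[Proof of Theorem \ref{cluster}]
Call a pair \emph{allowed} at $t$ if it lies in $R_\tau(p,q)$, where $p=x(t-)$ and $q=x(t)$. We begin with sequences. If all cluster pairs are allowed, then $x_n(t)\to x(t)$ at the continuity points of $x$.

For $J_2$ and $M_2$, all cluster pairs are allowed precisely when the graphs of $x_n$ eventually lie, locally, in each neighborhood of the graph of $x$. In that case every point of the graph of $x$ is also approached by the graphs of $x_n$. For $(t,p)$ and $(t,q)$ this follows from the convergence at continuity points. For the inner points of a vertical segment it follows from the connectedness of the completed graphs.

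Consider $J_1$ and $M_1$, and suppose that all cluster pairs are allowed. Let $(u_1,u_2,u_3)$ be a subsequential limit of the values of $x_n$ at three ordered instants tending to the same $t$. Then $(u_1,u_2)$ and $(u_2,u_3)$ are allowed, so $u_2\in\langle u_1,u_3\rangle$. This gives (\ref{modulus}).

Conversely, suppose that $x_n$ converges to $x$ and that $(x_n(r_n),x_n(r_n'))\to(u,v)$ along a subsequence, where $r_n\le r_n'$ tend to $t$. Apply (\ref{modulus}) to the triples $(t-h,r_n,t+h)$ and $(r_n,r_n',t+h)$, where $t\pm h$ are continuity points of $x$. Letting $n\to\infty$ and then $h\to0$, we get $u\in\langle p,q\rangle$ and $v\in\langle u,q\rangle$.

We pass to nets. Let $\rho$ be a metric for $\tau$. A cluster pair of a net converging to $x$ is also a cluster pair of a suitable sequence $y_m$ of its terms with $\rho(y_m,x)<1/m$. So it is allowed.

Conversely, suppose that all cluster pairs of a net are allowed. The set $G$ of triples $(t,u,v)$ with $(u,v)$ allowed at $t$ is closed in $\GR\times[-\infty,+\infty]^2$. Fix a metric on this space. By compactness, for every $m$ there is $\delta_m>0$ such that all late terms $y$ of the net satisfy
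\[ \operatorname{dist}\big((r,y(r),y(r')),G\big)<1/m\quad\text{whenever }|r|\le m,\ r\le r'\le r+\delta_m. \]
If the net did not converge to $x$, we could choose terms $y_m$ satisfying the first $m$ of these conditions and such that $\inf_m\rho(y_m,x)>0$. All cluster pairs of the sequence $(y_m)$ would be allowed, contrary to the first part of the proof.
\end{proof}

\end{document}
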